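\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bX}{\boldsymbol{X}}

\title{A Short Proof of the Metric Testing Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given query access to a real $n\times n$ matrix, the metric testing problem is
to tell a metric from a matrix that is $\eps$-far from every metric. Bao,
Kannan and Waingarten showed that $O(n^{2/3}/\eps^{4/3})$ non-adaptive queries
suffice, with one-sided error. We give a short, self-contained proof of their
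theorem. The tester reads one random principal submatrix. The analysis takes a
maximal family of violating triangles subject to caps on the degrees: a large
family is hit by the sample, and a small one shows how to repair the matrix.

The same proof gives the stronger bound $O((n/\eps)^{2/3}+1/\eps^2)$. By a lower
bound of Tan and Teske, this is optimal among non-adaptive testers when
$n^{-1/2}<\eps\le 1/80$.
\end{abstract}

\section{Introduction}

A finite metric space is a table of distances, and algorithms that use such a
table rely on its axioms. A matrix $d\in\R^{n\times n}$ is a \emph{metric} on
$[n]$ if (i) it is symmetric, (ii) it is zero on the diagonal and positive
elsewhere, and (iii) $d(u,v)\le d(u,w)+d(w,v)$ for all $u,v,w\in[n]$.

Checking the axioms exactly requires reading the whole table. \emph{Property
testing} asks only that we accept metrics and reject matrices in which an
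$\eps$-fraction of the entries must change before the axioms hold. The main
theorem of Bao, Kannan and Waingarten~\cite{BKW25} says that this takes
$O(n^{2/3}/\eps^{4/3})$ queries. Their tester combines two sub-routines. Its
analysis modifies the input twice, finds violations in the modified matrix, and
then trades these for violations of the original one. We show that one
sub-routine is enough, and that the trade can be avoided altogether.

\subsection{Our Contributions}

\paragraph{Testing Metrics.} We prove the theorem of~\cite{BKW25} in the
following stronger form.

\begin{theorem}[Testing Metrics---Upper Bound]\label{thm:main}
Let $n\ge1$ and $\eps\in(0,1)$. There is a non-adaptive randomized algorithm
which queries
\[
O\Bigl(\min\bigl\{n^2,\ (n/\eps)^{2/3}+1/\eps^2\bigr\}\Bigr)
\]
entries of an arbitrary matrix $M\in\R^{n\times n}$ and behaves as follows.
\begin{itemize}
\item Every metric is accepted with probability $1$.
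\item Every matrix that is $\eps$-far from being a metric is rejected with
probability at least $2/3$.
\end{itemize}
In particular, $O(n^{2/3}/\eps^{4/3})$ queries suffice for all $n$ and $\eps$.
\end{theorem}

The last sentence follows from the displayed bound, since
$n^{2/3}/\eps^{4/3}$ is always at least $(n/\eps)^{2/3}$, is at least
$1/\eps^2$ when $\eps\ge1/n$, and exceeds $n^2$ when $\eps<1/n$. The proof uses
no outside result other than the Markov and Cauchy--Schwarz inequalities. The
lower bounds of~\cite{BKW25}, and its results on tree metrics and ultrametrics,
are separate theorems which we do not revisit.

\subsection{Related Work}

The testing of metric properties goes back to Parnas and Ron~\cite{PR03}. The
closest work to ours is~\cite{BKW25}, and we keep several of its ideas. Our
tester is essentially its \textsc{CheckViolation} sub-routine, run on a smaller
sample. The plan of applying a second moment bound to violating triangles of
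bounded degrees is from that paper. So are the ideas of discarding points of
high degree, of giving new lengths to pairs of high degree, and of justifying
those lengths by splitting a $4$-cycle along a chord.
Lemma~\ref{lem:complete} below is a variant of its observation that a matrix
with few violating triangles is close to a metric.

Tan and Teske~\cite{TT26} study testability through maximal edge-disjoint
packings of violations. They determine the non-adaptive complexity of metric
testing for inputs with distances in a fixed range $[1,C]$, with constants
depending on $C$. For unrestricted inputs they prove that, when $n$ is large and
$n^{-1/2}<\eps\le1/80$, every non-adaptive tester needs
$\Omega((n/\eps)^{2/3})$ queries, even with two-sided error.
Theorem~\ref{thm:main} matches this bound with no assumption on the entries. It
does not match their lower bound for all smaller $\eps$.

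Finding the fewest entries to change is the metric violation distance
problem~\cite{GJ17,FRV18}, for which Cohen-Addad, Fan, Lee and de
Mesmay~\cite{CFLM22} obtain an $O(\log n)$-approximation from a fractional
packing of violating triangles. Replacing a pair by a shortest two-edge path, as
we do, also appears in the parameterized algorithm of Bandyapadhyay et
al.~\cite[Section~3]{BLL26}. Our other tools are standard. Growing a hypergraph
greedily under degree caps is familiar from balanced
supersaturation~\cite{MS16}, the resulting family is \emph{spread} in the sense
of~\cite{FKNP21}, and the formula in Lemma~\ref{lem:complete} is Fr\'echet's
embedding into $\ell_\infty$ (see~\cite[Chapter~15]{M02}).

\subsection{Technical Overview}

\paragraph{Packing first.} Suppose each point is sampled with probability about
$1/k$. The second moment method catches a triangle from any family of $k^3$
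triangles in which each point is used at most $k^2$ times and each pair at most
$k$ times. We build such a family greedily from the violating triangles of the
input itself, \emph{before} changing any entry. The degree bounds then hold by
construction. This is the main difference from~\cite{BKW25}, and it is why we
need neither a second sub-routine nor a map from the violations of one matrix to
those of another.

\paragraph{Repairing if the packing stalls.} If the greedy process stops early,
every violating triangle it left out is blocked by a point or a pair that has
reached its cap. There are $O(k)$ such points, and we discard them. There are
$O(k^2)$ such pairs, and we give each the length of its shortest two-step detour.
Each of these pairs then lies in only $O(k)$ violating triangles, so $O(k^3)$
violations remain in all. Hence $O(k^3+kn)$ changes make the input a metric. For
a far input this is impossible if $k$ is a small multiple of
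$\min\{(\eps n^2)^{1/3},\eps n\}$.

\section{Preliminaries}

Elements of $[n]$ are called \emph{points}. A \emph{pair} is a set of two points
and a \emph{triangle} is a set of three; we write these as $uv$ and $uvw$. For a
matrix $M$ and a set $S\subseteq[n]$, the principal submatrix on $S$ is $M[S]$.
Random variables are in boldface.

\begin{definition}[Distance and Testers]
A matrix $M\in\R^{n\times n}$ is \emph{$\eps$-far} from being a metric if it
differs from each metric on $[n]$ in at least $\eps n^2$ entries. A query
returns one entry of $M$. An algorithm is \emph{non-adaptive} if it fixes all
its queries before seeing any answer.
\end{definition}

We do not assume that the input satisfies axioms (i) and (ii). The next section
treats failures of all three axioms together.

\section{Metric Testing Upper Bound: Theorem~\ref{thm:main}}

The analysis needs two definitions.

\begin{definition}[Violating Triangle]
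A triangle $t$ is \emph{violating} for $M$ if the $3\times3$ matrix $M[t]$ is
not a metric.
\end{definition}

\begin{definition}[Bounded Family]
Let $T$ be a set of triangles, and let $\deg_T(A)$ be the number of its members
that contain the set $A$. For a positive integer $k$, we call $T$
\emph{$k$-bounded} if
\[
\deg_T(A)\le k^{3-|A|}\qquad\text{whenever }|A|\le3.
\]
That is, $|T|\le k^3$, each point lies in at most $k^2$ members, and each pair
lies in at most $k$.
\end{definition}

\begin{framed}
\noindent\textbf{Metric Testing Algorithm.}

\smallskip\noindent\textbf{Input}: $n$, $\eps$, and query access to
$M\in\R^{n\times n}$.\\
\textbf{Output}: ``accept'' or ``reject.''
\begin{enumerate}
\item Let $k=\bigl\lfloor\frac1{10}\min\{(\eps n^2)^{1/3},\,\eps n\}\bigr\rfloor$.
If $k<10$, read all of $M$ and answer exactly.
\item Otherwise, put each point in $\bS$ independently with probability $10/k$.
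If $|\bS|>200n/k$, accept without making any query.
\item Query $M[\bS]$. Accept if it is a metric, and reject if not.
\end{enumerate}
\end{framed}

\begin{lemma}[Sampling Lemma]\label{lem:sample}
Let $k\ge10$, and let $T$ be a $k$-bounded family of exactly $k^3$ triangles. If
$\bS$ includes each point independently with probability $10/k$, then $\bS$
contains a member of $T$ with probability at least $3/4$.
\end{lemma}

\begin{lemma}[Packing Lemma]\label{lem:pack}
Let $M$ be $\eps$-far from being a metric, and let $k$ be a positive integer
with $10k\le\min\{(\eps n^2)^{1/3},\eps n\}$. Then $M$ has a $k$-bounded family
of exactly $k^3$ violating triangles.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Lemmas~\ref{lem:sample} and~\ref{lem:pack}]
The algorithm is non-adaptive. It accepts every metric, because principal
submatrices of a metric are metrics. Suppose $M$ is $\eps$-far and $k\ge10$. By
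the two lemmas, $\bS$ contains a violating triangle with probability at least
$3/4$. By Markov's inequality, $|\bS|>200n/k$ with probability at most $1/20$.
So $M$ is rejected with probability at least $3/4-1/20>2/3$.

Whether or not $k\ge10$, the submatrix that is read has at most $n$ rows and at
most $220n/(k+1)=O((n/\eps)^{1/3}+1/\eps)$ rows. Squaring gives the query bound.
\end{proof}

\subsection{Catching a Violating Triangle: Proof of Lemma~\ref{lem:sample}}

Let $p=10/k$, and let $\bX$ count the members of $T$ contained in $\bS$, so that
$\E[\bX]=(kp)^3$. Grouping the ordered pairs $(t,t')$ of members by their
intersection $A$,
\[
\E[\bX^2]=\sum_{t,t'\in T}p^{6-|t\cap t'|}
\le\sum_{t\in T}\sum_{A\subseteq t}k^{3-|A|}\,p^{6-|A|}
=(kp)^6\Bigl(1+\frac1{kp}\Bigr)^3 .
\]
By Cauchy--Schwarz,
$\Pr[\bX>0]\ge\E[\bX]^2/\E[\bX^2]\ge(10/11)^3>3/4$. \qed

\subsection{Packing or Repairing: Proof of Lemma~\ref{lem:pack}}

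We use the following fact, proved at the end of the section.

\begin{lemma}[Completion Lemma]\label{lem:complete}
Let $N\in\R^{n\times n}$, and let $V\subseteq[n]$ have at least three points.
There is a metric $d$ on $[n]$ such that $d(u,v)=N(u,v)$ for all distinct
$u,v\in V$ for which no triangle $uvw\subseteq V$ is violating for $N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pack} assuming Lemma~\ref{lem:complete}]
Let $T$ be an inclusion-maximal $k$-bounded family of violating triangles of
$M$. We assume $|T|<k^3$ and construct a metric that is too close to $M$.

\medskip\noindent\textbf{Step 1: What maximality gives.}
Call a point \emph{full} if it lies in exactly $k^2$ members of $T$, and a pair
\emph{full} if it lies in exactly $k$. Each member has three points and three
pairs, so there are fewer than $3k$ full points and fewer than $3k^2$ full
pairs. Each point $u$ lies in at most $2k$ full pairs, since the degrees of the
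pairs containing $u$ sum to $2\deg_T(\{u\})\le2k^2$.

Let $V$ be the set of points that are not full. As $n\ge10k$, we have $|V|>7k$.
Until Step~3, all points, pairs and triangles are taken inside $V$. Call a
triangle \emph{safe} if it is not in $T$ and contains no full pair. Then:
\begin{itemize}
\item[(a)] No safe triangle is violating for $M$, since otherwise we could add
it to $T$.
\item[(b)] A pair that is not full lies in fewer than $5k$ unsafe triangles.
Indeed, it lies in fewer than $k$ members of $T$, and each of its two endpoints
lies in at most $2k$ full pairs.
\end{itemize}

\noindent\textbf{Step 2: Rerouting the full pairs.}
Let $uv$ be a full pair, with $u<v$. A \emph{detour} for $uv$ is a point
$x\notin\{u,v\}$ such that neither $ux$ nor $xv$ is full. Detours exist, because
$|V|>4k+2$. Choose a detour $x$ minimizing $M(u,x)+M(x,v)$, and set
\[
N(u,v)=N(v,u)=M(u,x)+M(x,v).
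\]
Do this for every full pair, and let all other entries of the $n\times n$ matrix
$N$ equal those of $M$.

We claim that each full pair $uv$ lies in fewer than $10k$ violating triangles
of $N$. Let $x$ be its chosen detour, and consider a point $w\notin\{u,v\}$ such
that $w\ne x$ and both $uxw$ and $vxw$ are safe. By (b), fewer than $10k$ points
$w\notin\{u,v\}$ fail this condition. So it is enough to show that $N[uvw]$ is a
metric.

By safety, $uw$ and $vw$ are not full. Hence $w$ is a detour for $uv$, and $N$
agrees with $M$ on these two pairs. By (a), $M[uxw]$ and $M[vxw]$ are metrics,
so $N[uvw]$ is symmetric, zero on the diagonal and positive elsewhere. Its three
triangle inequalities are
\begin{align*}
N(u,v)&\le M(u,w)+M(w,v),\\
M(u,w)&\le M(u,x)+M(x,w)\le M(u,x)+M(x,v)+M(v,w)=N(u,v)+M(v,w),\\
M(v,w)&\le M(v,x)+M(x,w)\le M(v,x)+M(x,u)+M(u,w)=N(u,v)+M(u,w).
\end{align*}
The first holds by the choice of $x$, and the other two use the metrics $M[uxw]$
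and $M[vxw]$. This proves the claim.

A violating triangle of $N$ with no full pair is also violating for $M$, so by
(a) it belongs to $T$. The number of violating triangles of $N$ inside $V$ is
therefore less than $k^3+3k^2\cdot10k=31k^3$.

\medskip\noindent\textbf{Step 3: Counting the changes.}
Apply Lemma~\ref{lem:complete} to $N$ and $V$. The resulting metric $d$ can
differ from $M$ only on the diagonal, in the rows and columns of full points, on
full pairs, and on pairs of the violating triangles just counted. The number of
such entries is at most
\[
n+2n\cdot3k+2\cdot3k^2+6\cdot31k^3\;\le\;7kn+192k^3
\;\le\;\Bigl(\frac7{10}+\frac{192}{1000}\Bigr)\eps n^2\;<\;\eps n^2 .
\]
This contradicts the assumption that $M$ is $\eps$-far.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Choose $\eta>0$ no larger than any positive entry of $N$. Set $d(u,u)=0$, and
for distinct $u,v\in[n]$ set
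\[
d(u,v)=\max\Bigl\{\eta,\ \max_{w\in V}\,|N(u,w)-N(v,w)|\Bigr\}.
\]
This is the maximum of a discrete metric and an $\ell_\infty$ distance, so it is
a metric. Let $u,v\in V$ be as in the statement. Then $N[uvw]$ is a metric for
every $w\in V\setminus\{u,v\}$, and there is at least one such $w$. Thus
$N(u,v)\ge\eta$, the terms with $w\in\{u,v\}$ equal $N(u,v)$, and all other
terms are at most $N(u,v)$. Hence $d(u,v)=N(u,v)$.
\end{proof}

\end{document}
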